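# The two-size Wright–Fisher diffusion limit from Wald's identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer, Cordero and Dopmeyer obtained the diffusion limit of the two-size Wright–Fisher model from a uniform version of Blackwell's renewal theorem. We prove the same theorem, under the same hypotheses, in about a page and without any renewal theorem. The one-generation estimates follow from optional stopping at a bounded time and one algebraic identity. Their uniform renewal theorem then follows as a corollary, with a rate of convergence.

## 1. Introduction

### The model and the theorem

Fix $\vartheta\in(0,1)$ and put
$$
a=1-\vartheta,\qquad \mu(p)=1-ap,\qquad v(p)=p(1-p).
$$
A small offspring costs $\vartheta$ units of resource and a large one costs $1$. Offspring are produced independently until their total cost reaches $R$.

Formally, under $\mathbf P_p$ let $I_1,I_2,\dots$ be independent Bernoulli$(p)$ variables, where $I_j=1$ means that the $j$th offspring is small. Set
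$$
K_n=I_1+\dots+I_n,\qquad S_n=n-aK_n,\qquad \tau=\min\{n:S_n\ge R\}.
$$
Thus $S_n$ is the cost of the first $n$ offspring and $\tau$ is the size of the new generation. Selection and mutation are described by a measurable function $\rho_R:[0,1]\to[0,1]$. The frequency of small individuals is the Markov chain $(X^R_k)_{k\ge0}$ whose transition law from $x$ is the law of $K_\tau/\tau$ under $\mathbf P_{\rho_R(x)}$.

**Theorem 1** ([1, Theorem 2.1]). *Let $\rho:[0,1]\to\mathbb R$ be Lipschitz. Suppose that, as $R\to\infty$, $X_0^R\to x_0\in[0,1]$ in probability and $R(\rho_R(x)-x)\to\rho(x)$ uniformly in $x\in[0,1]$. Then $(X^R_{\lfloor Rt\rfloor})_{t\ge0}$ converges in distribution, in the Skorokhod space, to the solution of*
$$
dX_t=\big(-(1-\vartheta)X_t(1-X_t)+\rho(X_t)\big)\,dt+\sqrt{X_t(1-X_t)\big(1-(1-\vartheta)X_t\big)}\,dB_t,\qquad X_0=x_0,
$$
*where $B$ is a standard Brownian motion.*

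### Previous work

González Casanova, Miró Pina and Pardo [5] introduced the model in the case of genic selection. Alsmeyer, Cordero and Dopmeyer [1] corrected the drift stated in [5] and proved Theorem 1. Theirs is the only proof I know of.

The difficulty is to find the first two moments of $K_\tau/\tau-p$ up to an error $o(1/R)$, uniformly in $p\in[0,1]$, and to bound a higher moment. In [1, Sections 3–4] this takes three propositions and six lemmas, which establish:

- a uniform Blackwell-type theorem for the size of the last offspring, by an $\varepsilon$-coupling, with separate treatment of $p$ near $0$ or $1$ and of rational $\vartheta$;
- uniform $L^m$ convergence of $R/\tau$;
- a multinomial expansion of the moments of $S_\tau/\tau$, with asymptotics for its terms.

For a fixed increment law, moment expansions of stopped averages are classical; see Glynn and Heidelberger [4] and Aras and Woodroofe [2]. Meketon and Heidelberger [6] showed that a regenerative ratio estimator has no bias of order $1/R$ when the cycle in progress at time $R$ is completed. Step 2 below is an elementary instance of their idea. No result of these papers, or of [1], is assumed here.

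### What is new

The contribution is the proof in Section 2, which replaces all three items above by one short lemma. The idea is to divide the centred count $K_\tau-p\tau$ by the total cost $S_\tau$ instead of by the population size $\tau$. The cost is within $1$ of the constant $R$, so Wald's identities give the moments of this ratio. An exact identity then converts one normalisation into the other.

The only fact used about the overshoot $S_\tau-R$ is that it lies in $[0,1]$. Uniformity in $p$ is therefore automatic, and there are no cases to distinguish.

Section 3 is not needed for Theorem 1. It proves the limit theorem for the other stopping rule of [1], whose proof is sketched there. It also derives the uniform renewal theorem [1, Proposition 3.1], with the added rate $O(R^{-1/2})$.

### The standard convergence criterion

We pass from generators to processes by the same textbook route as [1].

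**Criterion** (Ethier and Kurtz [3]). *Let $b$ be Lipschitz on $[0,1]$ with $b(0)\ge0\ge b(1)$, and let $c\in C^2[0,1]$ be nonnegative with $c(0)=c(1)=0$. Let $Y^R$ be Markov chains on $[0,1]$ with $Y_0^R\to x_0$ in probability. Suppose that for every $f\in C^\infty[0,1]$,*
$$
R\,\mathbb E\big[f(Y_1^R)-f(x)\mid Y_0^R=x\big]\longrightarrow b(x)f'(x)+\tfrac12c(x)f''(x)\quad\text{uniformly in }x. \tag{1}
$$
*Then $(Y^R_{\lfloor Rt\rfloor})_{t\ge 0}$ converges in distribution, in the Skorokhod space, to the $[0,1]$-valued solution of $dY_t=b(Y_t)\,dt+\sqrt{c(Y_t)}\,dB_t$, $Y_0=x_0$. This solution is unique in law.*

In [3], Theorem 8.2.1 says that $C^\infty[0,1]$ is a core for a Feller generator given by the right side of (1). Theorem 4.4.1 and Itô's formula identify the Feller process with the solution of the equation. Theorems 1.6.5 and 4.2.12 give the convergence.

## 2. Proof of Theorem 1

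Write $\mathbf E$ for expectation under $\mathbf P_p$. When $p$ is fixed, abbreviate $\mu=\mu(p)\in[\vartheta,1]$ and $v=v(p)$. Unless stated otherwise, constants in $O(\cdot)$ are deterministic and depend only on $\vartheta$.

**Lemma 2.** *Let $R\ge1$ and $p\in[0,1]$. Let $T$ be a stopping time for $(I_j)$ with $R\le S_T\le R+1$, for example $T=\tau$. Then $D=K_T/T-p$ satisfies*
$$
\mathbf E D=-\frac{av}{R}+O(R^{-3/2}),\qquad
\mathbf E D^2=\frac{\mu v}{R}+O(R^{-3/2}),\qquad
\mathbf E|D|^3=O(R^{-3/2}).
$$

*Proof.* Put $M_n=K_n-np$ and $W=M_T$. By the definitions,
$$
D=W/T,\qquad S_T=\mu T-aW,\qquad \vartheta T\le S_T\le T. \tag{2}
$$

**Step 1: Wald's identities.** By (2), $T\le N:=\lfloor 2R/\vartheta\rfloor$. Apply optional stopping at this bounded time to the martingales $M_n$ and $M_n^2-vn$ and to the submartingale $M_n^4$. This gives
$$
\mathbf EW=0,\qquad \mathbf EW^2=v\,\mathbf ET,\qquad \mathbf EW^4\le \mathbf EM_N^4\le 3N^2,
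$$
where the last bound holds because $\mathbf EM_N^4=N\,\mathbf E(I_1-p)^4+3N(N-1)v^2$. Taking expectations in the middle identity of (2) gives $\mu\,\mathbf ET=\mathbf ES_T=R+O(1)$. Together with Jensen's inequality, this yields
$$
\mathbf EW=0,\qquad \mathbf EW^2=\frac{vR}{\mu}+O(1),\qquad \mathbf E|W|^k=O(R^{k/2})\quad(k=1,2,3). \tag{3}
$$

**Step 2: divide by the cost.** Let $Z=W/S_T$. Since $R\le S_T\le R+1$,
$$
\Big|Z-\frac WR\Big|\le\frac{|W|}{R^2},\qquad
\Big|Z^2-\frac{W^2}{R^2}\Big|\le\frac{2W^2}{R^3},\qquad
|Z|^3\le\frac{|W|^3}{R^3}.
$$
Hence (3) gives
$$
\mathbf EZ=O(R^{-3/2}),\qquad \mathbf EZ^2=\frac{v}{\mu R}+O(R^{-2}),\qquad \mathbf E|Z|^3=O(R^{-3/2}). \tag{4}
$$

**Step 3: return to $D$.** We have $D=Z\cdot S_T/T$. By (2), it follows that $|D|\le|Z|$ and
$$
D=Z(\mu-aD).
$$
Substitute this identity into itself, and also multiply $D-\mu Z=-aZD$ by $D+\mu Z$. The results are
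$$
D=\mu Z-a\mu Z^2+a^2Z^2D,\qquad D^2=\mu^2Z^2-aZD(D+\mu Z).
$$
In each equation the last term is at most $2|Z|^3$ in absolute value. Also $|D|^3\le|Z|^3$. Taking expectations and using (4) proves all three claims. ∎

*Proof of Theorem 1.* We apply the Criterion with $b(x)=\rho(x)-av(x)$ and $c(x)=\mu(x)v(x)$. Since $\rho_R$ takes values in $[0,1]$, we have $\rho(0)\ge0\ge\rho(1)$, so $b$ and $c$ satisfy its hypotheses. It remains to check (1).

Fix $f\in C^\infty[0,1]$ and define the continuous function
$$
g(p)=-av(p)f'(p)+\tfrac12\mu(p)v(p)f''(p).
$$
Given $X_0^R=x$, put $p=\rho_R(x)$. Then $X_1^R$ has the law of $p+D$, with $T=\tau$. Taylor's formula at $p$ and Lemma 2 give, with constants now depending also on $f$,
$$
\begin{aligned}
R\,\mathbf E\big[f(p+D)-f(x)\big]
&=R\big(f(p)-f(x)\big)+Rf'(p)\,\mathbf ED+\tfrac12Rf''(p)\,\mathbf ED^2+O\big(R\,\mathbf E|D|^3\big)\\
&=R\big(f(p)-f(x)\big)+g(p)+O(R^{-1/2}).
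\end{aligned}
$$
By hypothesis, $p=x+\rho(x)/R+o(1/R)$ uniformly in $x$. Since $f'$ and $g$ are uniformly continuous, the last line converges uniformly to
$$
\rho(x)f'(x)+g(x)=b(x)f'(x)+\tfrac12c(x)f''(x).
$$
This is (1). ∎

**Remark (the source of the drift).** If small individuals have frequency $x$, their share of the total cost is $h(x)=\vartheta x/\mu(x)$. Step 3 gives $h(p+D)-h(p)=\vartheta Z/\mu(p)$. By (4), sampling therefore changes the expected *cost share* by only $O(R^{-3/2})$. The drift $-(1-\vartheta)x(1-x)$ is the second-order term that appears when the concave map $h^{-1}$ converts cost shares back into frequencies.

## 3. Two by-products

Let $R>1$ and $\bar\tau=\min\{n:S_n>R\}$. Both $T=\tau$ and $T=\bar\tau$ satisfy the hypothesis of Lemma 2, and $T\ge R>1$. For either choice, put
$$
D_-=\frac{K_{T-1}}{T-1}-p.
$$
The event $\{T=n+1\}$ is determined by $(S_n,S_{n+1})$, so it is invariant under permutations of $I_1,\dots,I_n$. This gives the known identity (compare [1, Lemma 5.1] and [4])
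$$
\mathbf ED_-=\sum_{n\ge1}\mathbf E\Big[\frac{K_n}{n}-p;\ T=n+1\Big]
=\sum_{n\ge1}\mathbf E\big[I_1-p;\ T=n+1\big]=0. \tag{5}
$$
From $K_T=K_{T-1}+I_T$ and $p+D_-\in[0,1]$ we also get
$$
D-D_-=\frac{I_T-p-D_-}{T},\qquad |D-D_-|\le\frac1R. \tag{6}
$$
In particular, Lemma 2 shows that $\mathbf E|D|$ and $\mathbf E|D_-|$ are both $O(R^{-1/2})$.

Consider first the variant of the model in which the offspring that would exceed the budget is rejected. Its frequency chain $\bar X^R$ has as transition law from $x$ the law of $K_{\bar\tau-1}/(\bar\tau-1)$ under $\mathbf P_{\rho_R(x)}$.

**Corollary 3** ([1, Theorem 2.2]). *Let $\rho_R$ and $\rho$ be as in Theorem 1, and let $\bar X_0^R\to x_0$ in probability. Then $(\bar X^R_{\lfloor Rt\rfloor})_{t\ge0}$ converges in distribution to the solution of*
$$
d\bar X_t=\rho(\bar X_t)\,dt+\sqrt{\mu(\bar X_t)v(\bar X_t)}\,dB_t,\qquad \bar X_0=x_0.
$$

*Proof.* Take $T=\bar\tau$. By (5), (6) and Lemma 2,
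$$
\mathbf ED_-=0,\qquad \mathbf ED_-^2=\frac{\mu v}{R}+O(R^{-3/2}),\qquad \mathbf E|D_-|^3=O(R^{-3/2}).
$$
The proof of Theorem 1 now applies with $D_-$ in place of $D$, with $b=\rho$ and $g=\frac12\mu vf''$. ∎

Finally, we recover the uniform limit law of the last offspring, on which the proof in [1] rests.

**Corollary 4** ([1, Proposition 3.1], with a rate). *For every $\vartheta\in(0,1)$ and $R>1$,*
$$
\sup_{p\in[0,1]}\Big|\mathbf P_p(I_\tau=1)-\frac{\vartheta p}{\mu(p)}\Big|=O(R^{-1/2}).
$$

*Proof.* Take $T=\tau$. By (2), $R/\tau=S_\tau/\tau+O(1/R)=\mu-aD+O(1/R)$. Hence (6) gives
$$
R(D-D_-)=\mu\,(I_\tau-p)+O\big(|D|+|D_-|+R^{-1}\big).
$$
Take expectations and use Lemma 2 and (5) to obtain
$$
-av=\mu\big(\mathbf P_p(I_\tau=1)-p\big)+O(R^{-1/2}).
$$
The claim follows because $\mu p-av=\vartheta p$ and $\mu\ge\vartheta$. ∎
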